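\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\title{On the chaotic spin reversals of the rattleback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that the nonholonomic rattleback is chaotic arbitrarily close to its state of rest. This holds for every analytic shape with a nondegenerate stable equilibrium at a non-umbilic point, in particular for every triaxial ellipsoid, and for almost every inertia tensor. On most low energy levels the flow has positive topological entropy, and the times between spin reversals can follow any prescribed sequence. The proof rests on a study of the separatrices of the two permanent rotations at complex values of the energy. It needs neither numerical computation nor an asymptotic formula for their exponentially small splitting.
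\end{abstract}

\section{Introduction}

A rattleback is a convex body whose axes of inertia are turned with respect to the axes of curvature at its lowest point. Set spinning on a table, it may begin to rattle, stop, and then spin the other way. Walker \cite{W} traced this to an instability of the vertical rotation. Markeev \cite{M} and Pascal \cite{P} averaged the equations near the state of rest and obtained an integrable system in which the spin reverses periodically; see also \cite{MT}. Simulations of the exact equations show irregular motions and strange attractors \cite{BM,GGK,GG}.

Much less has been proved about the exact equations. Dullin and Tsygvintsev \cite{DT} asked for a global explanation of the transfer between the two rotations, and pointed out that the evidence for chaos was only numerical. They showed that, under a condition on its parameters, the ellipsoidal rattleback has no additional first integral analytic in the complex domain. Their argument uses a non-real solution and does not describe real motions. Arioli and Koch \cite{AK} gave a computer-assisted proof of the existence of periodic and heteroclinic reversing orbits at specific parameter values. We know of no published proof of chaos in the ellipsoidal model at any value of its parameters. Here we prove it for almost all of them, and for bodies of general shape.

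Let $\la\,,\ra$ and $[\,,]$ be the scalar and cross products in $\R^3$. All vectors are written in axes fixed in the body, with origin at the center of mass. Let $\gamma$ be the unit vertical vector and $s(\gamma)>0$ the height of the center of mass, extended as a homogeneous function of degree one. We call $s$ the \emph{shape}. The point of contact is $r=-\nabla s(\gamma)$, and the equations of rolling without slipping are \cite{BM}
\begin{equation}\label{eqs}
\dot M=[M,\omega]+m[\dot r,[\omega,r]]+mg[r,\gamma],\qquad \dot\gamma=[\gamma,\omega].
\end{equation}
Here $M=\Theta\omega+m[r,[\omega,r]]$, where $\omega$ is the angular velocity, $\Theta$ the inertia tensor, $m$ the mass and $g$ the acceleration of gravity. The system preserves the energy
\[
H=\tfrac12\la M,\omega\ra+mg\,s(\gamma),
\]
and is reversible with respect to $R:(\omega,\gamma)\mapsto(-\omega,\gamma)$.

We assume that the body has a position of equilibrium at $\gamma=e_3$, and take $e_1,e_2$ along the principal directions of curvature at the point of contact. Let $s_0=s(e_3)$ and let $B_1,B_2$ be the principal radii of curvature. Our only assumption on the shape is
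\begin{equation}\label{shape}
s\ \text{is real analytic near } e_3,\qquad B_1>B_2>s_0 .
\end{equation}
Put $h_0=mgs_0$. For small $\e>0$ the level $H=h_0+\e^2/2$ has a component $\mathcal M_\e$ close to the state of rest, which is a four-dimensional sphere.

The \emph{spin} is $N=\la M,\gamma\ra$. We say that a motion \emph{reverses its spin at the times} $t_j$, $j\in\Z$, if $N(t_j)=0$ and $N$ has constant sign on each interval $[t_j+C,t_{j+1}-C]$, the signs being alternate. The constant $C$, which does not depend on $\e$, allows for the small rapid oscillations of $N$.

The paper is arranged in the following way. Section \ref{s:inv} constructs the separatrices of the two permanent rotations in $\mathcal M_\e$, for real and complex $\e$. Section \ref{s:split} estimates the functions which measure their splitting. Section \ref{s:chaos} shows that any splitting, however small, produces chaos (Theorem \ref{t:split}). Section \ref{s:ae} shows that the separatrices do split for almost every inertia tensor. This gives our main result.

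\begin{thm}\label{t:main}
Fix $m,g>0$ and a shape satisfying \eqref{shape}. The space of positive definite tensors contains a closed set $\mathcal E$ of measure zero with the following property. For each $\Theta\notin\mathcal E$ there are $c,C,\beta,\e_0>0$ and a set $\mathcal N\subset(0,\e_0)$ with $\int_{\mathcal N}d\e/\e<\infty$ such that, for every $\e\in(0,\e_0)\setminus\mathcal N$:

\smallskip
\noindent a) The flow on $\mathcal M_\e$ has positive topological entropy.

\smallskip
\noindent b) There are numbers $T\ge c\e^{-2}$ and $\ell\ge c\e^{-1/8}$ such that, for every sequence $(\xi_k)_{k\in\Z}$ in $[0,1]$, some motion in $\mathcal M_\e$ reverses its spin at times $t_j$ with
\[
\big|\,t_{j+1}-t_j-T-\ell\xi_k\big|\le C\e^\beta\ell,\qquad j=2k,\ 2k+1 .
\]
Between reversals this motion comes within $e^{-c/\e}$ of the two permanent rotations in turn.

\smallskip
If the shape is invariant under the half-turn about $e_3$, the same statement holds in the space of tensors with $\Theta_{13}=\Theta_{23}=0$.
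\end{thm}

The chaos is stable under perturbations, which gives a statement about smooth bodies.

\begin{thm}\label{t:smooth}
Consider the pairs $(s,\Theta)$, where $s$ is the shape of a smooth body of positive curvature, with the $C^\infty$ topology. For an open and dense set of pairs the flow \eqref{eqs} has positive topological entropy on some energy level. For a residual set of pairs there are such levels arbitrarily close to the minimum of the energy.
\end{thm}

The splitting in question is exponentially small in $\e$. The usual treatment of such problems, for instance of the Hopf-zero singularity \cite{BCS,BIS}, is to derive an asymptotic formula and to require that its Stokes constant be nonzero. We take from that theory the linear equation for the difference of two separatrices (see also \cite{Sa}), but replace the asymptotic formula by two inequalities of function theory. The return map that we obtain is a separatrix map \cite{PT} near two equilibria of Shilnikov's focus-focus type \cite{Sh}. Our use of it is close in spirit to the anti-integrable limit of Aubry and Abramovici \cite{AA}.

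\subsection*{The ellipsoidal case}

For an ellipsoid with semi-axes $b_1>b_2>b_3$, centered at the center of mass,
\[
s=\sqrt{b_1^2\gamma_1^2+b_2^2\gamma_2^2+b_3^2\gamma_3^2},\qquad s_0=b_3,\qquad B_j=b_j^2/b_3 .
\]
Thus \eqref{shape} holds, and the last sentence of Theorem \ref{t:main} applies to the model of \cite{DT} resting on its shortest axis. It applies equally to the elliptic paraboloid of \cite{GG}. The tensors that come from actual distributions of mass inside the body form an open set, so almost all of them are covered.

\section{The invariant manifolds}\label{s:inv}

From now on $c,C$ denote positive constants independent of $\e$, and $\e$ is small. Write $\gamma=(x,\gamma_3)$ and $\omega=(\omega_h,\omega_3)$ with $x,\omega_h\in\R^2$, and let $J$ be the rotation of $\R^2$ by $\pi/2$. We describe the inertia tensor by a $2\times2$ matrix $\hat\Theta>0$, a vector $\eta\in\R^2$ and a number $I>0$:
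\[
\la\Theta\omega,\omega\ra=\la\hat\Theta\omega_h,\omega_h\ra+I(\omega_3+\la\eta,\omega_h\ra)^2 .
\]
The condition $\Theta_{13}=\Theta_{23}=0$ means $\eta=0$. Put $B=\diag(B_1,B_2)$ and
\[
A=J^T\hat\Theta J+ms_0^2\,\Id,\qquad K=mg(B-s_0\Id).
\]
To first order, $r=-(Bx,s_0)$, and the equations \eqref{eqs} become
\[
\dot N=0,\qquad \dot x=J\omega_h,\qquad A\ddot x+Kx=0 .
\]
The quadratic part of $H$ is $\frac12(N^2/I+\la A\dot x,\dot x\ra+\la Kx,x\ra)$.

We always assume the rattleback condition $A_{12}\neq0$, which says that $A$ and $K$ do not commute. Define the frequencies $\nu_j$ and the normal modes $v_j$ by
\[
Kv_j=\nu_j^2Av_j,\qquad \la Av_i,v_j\ra=\delta_{ij}.
\]
The rattleback condition implies that the frequencies are distinct, say $\nu_1>\nu_2>0$, and that $\la v_1,v_2\ra\ne0$. We call the body \emph{nonresonant} if
\begin{equation}\label{nonres}
2\nu_1/\nu_2\notin\Z .
\end{equation}

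Introduce coordinates $y=(n,z_1,z_2)\in\R\times\C^2$ by
\[
x=\sum q_jv_j,\qquad J\omega_h=\sum p_jv_j,\qquad z_j=\nu_jq_j-ip_j,\qquad n=\pm N/\sqrt I .
\]
The linear part of the system is $\Omega y=(0,i\nu_1z_1,i\nu_2z_2)$, the quadratic part of $H$ is $|y|^2/2$, and $R(n,z)=(-n,\bar z)$. The field $Y$ in the next lemma is the averaged system of \cite{M,P}.

\begin{lem}\label{l:nf}
Let $\nu_1\ne2\nu_2$. For a suitable sign in the definition of $n$, there is a change of variables $y\mapsto y+O(|y|^2)$, commuting with $R$, after which
\[
H=h_0+|y|^2/2+O(|y|^4),\qquad \dot y=\Omega y+Y(y)+Z(y)+O(|y|^4).
\]
Here $Z$ is cubic and
\begin{equation}\label{Y}
Y=\big(-a_1|z_1|^2+a_2|z_2|^2,\ a_1nz_1,\ -a_2nz_2\big),\qquad a_j=a\nu_j^2,\quad a>0 .
\end{equation}
If also $\nu_1\ne3\nu_2$, a further cubic change gives
\begin{equation}\label{Z}
Z=(0,\ i\psi_1z_1,\ i\psi_2z_2),
\end{equation}
where $\psi_1,\psi_2$ are real linear combinations of $n^2,|z_1|^2,|z_2|^2$. If $\nu_1=3\nu_2$, one must add a term $ic_3z_2^3$, $c_3\in\R$, to $\dot z_1$ and a multiple of $z_1\bar z_2^2$ to $\dot z_2$.
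\end{lem}

\begin{proof}
The Poincar\'e--Dulac changes can be taken to commute with $R$. The resonant quadratic terms are $n^2,|z_1|^2,|z_2|^2$ in $\dot n$, and $nz_j$ in $\dot z_j$. The coefficients of the latter are real by reversibility. From \eqref{eqs},
\[
\dot N=m\big(\la\omega,\gamma\ra\la\dot r,r\ra+s\la\dot r,\omega\ra\big)
=\frac{s_0}{g}\la K\dot x,J\dot x\ra+O(|y|^3).
\]
With $D=\det(v_1,v_2)$ we have $Av_1=-Jv_2/D$ and $Av_2=Jv_1/D$. Hence the resonant quadratic part of $\dot N$ is
\[
\frac{s_0\la v_1,v_2\ra}{2gD}\big(-\nu_1^2|z_1|^2+\nu_2^2|z_2|^2\big).
\]
This gives the first component of \eqref{Y}.

Let $H_3$ be the cubic part of $H$ in the new variables. The cubic terms of $\dot H=0$ read $\Omega H_3+\la y,Y\ra=0$, where $\Omega$ acts as a derivation. The first term is in the range of $\Omega$ and the second is in its kernel, so both vanish. The identity $\la y,Y\ra=0$ gives the other components of \eqref{Y}. The identity $\Omega H_3=0$ makes $H_3$ a combination of $n^3$ and $n|z_j|^2$. Since $H\circ R=H$, we get $H_3=0$.

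The resonant cubic terms are those listed in the lemma, together with $n^3$ and $n|z_j|^2$ in $\dot n$. Reversibility removes these last terms and makes the other coefficients imaginary.
\end{proof}

\begin{rem}\label{r:12}
If $\nu_1=2\nu_2$, the quadratic normal form contains two more terms: $ic_2z_2^2$ in $\dot z_1$ and $ic_2z_1\bar z_2$ in $\dot z_2$, with $c_2\in\R$. The two coefficients agree because $\la y,Y\ra=0$.
\end{rem}

On $\mathcal M_\e$ we have $|y|=\e(1+O(\e^2))$. We identify $\mathcal M_\e$ with the unit sphere by radial projection, and keep the notation $(n,z_1,z_2)$ for its points. Then
\begin{equation}\label{spin}
n=\pm N/(\e\sqrt I)+O(\e).
\end{equation}
In the slow time $\sigma=\e t$, denoted by a prime, the vector field is
\begin{equation}\label{slow}
\e^{-1}\Omega+Y+\e Z+\e^2W .
\end{equation}
Here $Z$ stands for its tangential part. The remainder $W$ is holomorphic and bounded on any bounded part of the complexified sphere, for all small complex $\e$.

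The field $Y$ has equilibria at the poles $n=\pm1$. They are joined by the invariant spheres
\[
S_1=\{z_2=0\},\qquad S_2=\{z_1=0\}.
\]
The motion goes from the north pole to the south pole on $S_1$, and back on $S_2$. In the stereographic coordinates $\zeta_j=z_j/(1+n)$ the field $Y$ is
\begin{equation}\label{stereo}
\zeta_1'=\Big(a_1-\frac{2(a_1+a_2)|\zeta_2|^2}{1+|\zeta|^2}\Big)\zeta_1,\qquad
\zeta_2'=\Big(-a_2+\frac{2(a_1+a_2)|\zeta_1|^2}{1+|\zeta|^2}\Big)\zeta_2 ,
\end{equation}
and the northern hemisphere is $|\zeta|\le1$.

To complexify, we regard $z_j$ and $\zeta_j$ as vectors of $\R^2$, multiplication by $i$ as $J$, and $|\zeta_j|^2$ as a quadratic form. Let $D_r\subset\C^2$ be the $r$-neighborhood of the real unit disc.

\begin{lem}\label{l:man}
For every $\vartheta_0<\pi/2$ there are $r,\e_0>0$ with the following property. In the sector $0<|\e|<\e_0$, $|\arg\e|<\vartheta_0$, the system has a hyperbolic equilibrium $P_+$ near the north pole, whose unstable and stable manifolds contain the graphs
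\[
\zeta_2=U(\zeta_1,\e),\quad \zeta_1\in D_r,\qquad\text{and}\qquad \zeta_1=V(\zeta_2,\e),\quad\zeta_2\in D_r .
\]
The functions $U,V$ are holomorphic in all variables and are $O(\e)$. If $Z$ has the form \eqref{Z}, they are $O(\e^2)$.
\end{lem}

\begin{proof}
Put $\chi=\e/|\e|$ and use the real time $\sigma=|\e|t$. The field is $|\e|^{-1}\Omega+\chi Y+O(\e)$. Its first term generates real rotations, which commute with $Y$ and preserve the Hermitian norm and $D_r$. In the rotating frame we therefore have a perturbation of $\chi Y$ of size $O(\e)$ in $C^1$.

The linear part of $\chi Y$ at the origin expands $\zeta_1$ and contracts $\zeta_2$, at rates at least $a_j\cos\vartheta_0$. So the Lyapunov--Perron equation is a contraction in a ball independent of $\e$. It gives $P_+$ and its local unstable manifold, as a holomorphic graph over a fixed ball in the $\zeta_1$-plane. Written in the time $t$, the equation is holomorphic in $\e$, and hence so is the graph. The graph is $O(\e)$ because the plane $\zeta_2=0$ is invariant for $Y$.

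On this plane the flow of $\chi Y$ is $\zeta_1\mapsto e^{a_1\chi\sigma}\zeta_1$, and the only singularity of the field is at $|\zeta_1|^2=-1$. For $\zeta_1\in D_{2r}$ the value $|\zeta_1|^2$ is within $O(r)$ of $[0,1]$. Its backward orbit $e^{-2a_1\chi\sigma}|\zeta_1|^2$, $\sigma\ge0$, has modulus close to $1$ only for small $\sigma$. Hence it stays away from $-1$ if $r$ is small.

After a bounded time $\sigma_0$, the backward orbit of $D_{2r}$ lies in the fixed ball. By Gronwall's inequality, the flow for the time $\sigma_0$ carries the corresponding part of the local graph to an $O(\e)$-perturbation of $D_{2r}\times\{0\}$. This contains a graph over $D_r$, holomorphic in $\e$.

The stable manifold is treated by reversing time. In the case \eqref{Z} both planes are invariant for $Y+\e Z$, so only $\e^2W$ displaces the graphs.
\end{proof}

For real $\e$, the points $P_+$ and $P_-=RP_+$ are the two permanent rotations of the body. The separatrices of $P_-$ are the images under $R$ of those of $P_+$.

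\section{The splitting functions and their derivatives}\label{s:split}

Let $\Gamma_j$ be the circle $S_j\cap\{n=0\}$. Near $\Gamma_1$ we use the coordinates $(n,\theta,z_2)$, where $\theta=\arg z_1$. By Lemma \ref{l:man}, the manifolds $W^u(P_+)$ and $W^s(P_-)$ are graphs
\[
z_2=u_1^-(n,\theta),\qquad z_2=u_1^+(n,\theta)=\overline{u_1^-(-n,-\theta)} .
\]
In the same way, near $\Gamma_2$, the manifolds $W^u(P_-)$ and $W^s(P_+)$ are graphs $z_1=u_2^-(n,\theta)$ and $z_1=u_2^+(n,\theta)$, where $\theta=\arg z_2$. As functions with values in $\R^2$, the $u_j^\pm$ extend holomorphically to a fixed complex neighborhood of $\{n=0,\ \theta\in\R\}$ and to the sector in $\e$. They are $O(\e)$ there. Define
\[
\Delta_j=u_j^--u_j^+,\qquad f_j(\theta,\e)=\Delta_j(0,\theta),\qquad \delta_j(\e)=\max_{\theta\in\R}|f_j(\theta,\e)| .
\]

We call the body \emph{split} if $f_1$ or $f_2$ is not identically zero as a function of $(\theta,\e)$. The identity $f_j(\cdot,\e)\equiv0$ means that the two separatrices join into an invariant sphere close to $S_j$. So the definition does not depend on the choice of normalizing coordinates.

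We do not know the form of $f_j$. The next two lemmas show that, for most $\e$, it cannot oscillate rapidly in comparison with its size.

\begin{lem}\label{l:bern}
Let the body be nonresonant, let $\e>0$, and suppose $\delta_j>0$. Put $L=\log(1/\delta_j)$. Then
\[
L\ge c/\e,\qquad |\partial_\theta^kf_j|\le C\delta_j(\e L)^k,\quad k=1,2 .
\]
\end{lem}

\begin{proof}
Take $j=1$ and omit the index. Near $\Gamma_1$ the system is
\[
n'=X_0,\qquad \theta'=\nu_1/\e+X_1,\qquad z_2'=i\nu_2z_2/\e+X_2,
\]
where the $X_k$ are holomorphic and uniformly bounded, and $X_0$ is close to $-a_1$. Subtracting the invariance equations of the two graphs, we get
\begin{equation}\label{transport}
X_0\,\partial_n\Delta+(\nu_1/\e+X_1)\,\partial_\theta\Delta=(i\nu_2/\e+E)\Delta .
\end{equation}
Here $X_0,X_1$ are evaluated on $u^-$, and $E$ is a bounded holomorphic $2\times2$ matrix.

Fix a small $r_1$. Every real point with $|n|\le r_1$ is joined to $n=0$ by a characteristic of \eqref{transport} in bounded slow time. The term $i\nu_2/\e$ only rotates $\Delta$. Hence $|\Delta|\le C\delta$ at all these points.

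For real $\theta$, the function $\Delta(\cdot,\theta)$ is holomorphic and bounded by $1$ in the disc $|n|\le r_1$. The two-constants theorem in the upper and lower half-discs gives
\[
|\Delta(n,\theta)|\le(C\delta)^{1-C|\im n|},\qquad |n|\le r_1/2 .
\]
Since $\delta=O(\e)$, the number $L$ is large, and we obtain $|\Delta|\le C\delta$ for $|n|\le1/L$. By Cauchy's inequalities,
\begin{equation}\label{dn}
|\partial_n^k\Delta(0,\theta)|\le C\delta L^k,\qquad k=0,1,2 .
\end{equation}

Now solve \eqref{transport} for the derivative in $\theta$:
\begin{equation}\label{dtheta}
\partial_\theta\Delta-i(\nu_2/\nu_1)\Delta=\e\,(X_*\partial_n\Delta+E_*\Delta),
\end{equation}
where $X_*,E_*$ and their derivatives are bounded. As $\nu_2/\nu_1\notin\Z$, the operator on the left has a bounded inverse on continuous $2\pi$-periodic functions. So \eqref{dn} gives $\delta\le C\e L\delta$, that is, $L\ge c/\e$.

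The bound for $k=1$ follows from \eqref{dn} and \eqref{dtheta}. Differentiating \eqref{dtheta} in $n$ gives $|\partial_n\partial_\theta\Delta|\le C\delta\e L^2$ at $n=0$. Differentiating it in $\theta$ then gives the bound for $k=2$. For $j=2$ the proof is the same and uses $\nu_1/\nu_2\notin\Z$.
\end{proof}

The second lemma is an estimate of Phragm\'en--Lindel\"of type. It is the reason for considering complex energies.

\begin{lem}\label{l:lower}
If $f_j\not\equiv0$ and $\beta>0$, then $\log(1/\delta_j)\le\e^{-1-\beta}$ for all small $\e>0$ outside a set $\mathcal N$ with $\int_{\mathcal N}d\e/\e<\infty$.
\end{lem}

\begin{proof}
Choose $\theta_0\in\R$ and a component $F(\e)$ of $f_j(\theta_0,\e)$ which is not identically zero. Write $1+\beta=p(1+\beta')$ with $p>1$ and $\beta'>0$, and apply Lemma \ref{l:man} with $\vartheta_0=\pi/(2p)$. As a function of $w=\e^{-p}-w_0$, with $w_0$ large, $F$ is holomorphic and bounded by $1$ in the half-plane $\re w>0$. We claim that
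\begin{equation}\label{mean}
\int_X^{2X}-\log|F|\,dw\le CX^2,\qquad X\ge1 .
\end{equation}

Write $F$ as a Blaschke product times a function $F_0$ without zeros, $|F_0|\le1$. Harnack's inequality gives $-\log|F_0(w)|\le Cw$ for $w\ge1$. A zero $w_k$ contributes
\[
\tfrac12\log\big(1+4w\re w_k/|w-w_k|^2\big)
\]
to the integrand. The integral of this term is at most $CX^2\re w_k/(1+|w_k|^2)$. Indeed, if $|w_k-3X/2|\ge X$, this follows from $\log(1+t)\le t$. Otherwise the integral is $O(X)$, while $\re w_k$ and $|w_k|$ are comparable to $X$. The Blaschke condition $\sum\re w_k/(1+|w_k|^2)<\infty$ now gives \eqref{mean}.

By \eqref{mean}, the subset of $[X,2X]$ where $-\log|F|>w^{1+\beta'}$ has logarithmic measure $O(X^{-\beta'})$. These measures are summable over $X=2^k$. Outside these subsets, $\log(1/\delta_j)\le w^{1+\beta'}\le\e^{-1-\beta}$.
\end{proof}

\section{On the existence of chaotic reversals in the split case}\label{s:chaos}

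\begin{thm}\label{t:split}
If the body is nonresonant and split, then a) and b) of Theorem \ref{t:main} hold for all small $\e$ outside a set of finite logarithmic measure. For each of these $\e$, statement a) persists under $C^1$-small perturbations of the vector field on $\mathcal M_\e$.
\end{thm}

In this section $\e$ is real and $Z$ has the form \eqref{Z}. In the time $t$, the eigenvalues at $P_+$ are $\e\mu_1\pm i\hat\nu_1$ and $-\e\mu_2\pm i\hat\nu_2$, where
\[
\mu_j=a_j+O(\e^2),\qquad \hat\nu_j=\nu_j+O(\e^2).
\]
Put $\hat\nu=(\hat\nu_1,\hat\nu_2)$ and $k_1=(a_1+a_2)/a_2$, $k_2=(a_1+a_2)/a_1$.

Let $\Sigma_j$ be a small neighborhood of $\Gamma_j$ in the equator $n=0$. On each $\Sigma_j$ we introduce two systems of coordinates $(\tau,\alpha)\in\R\times\mathbb T^2$:
\begin{equation}\label{charts}
\begin{aligned}
&\text{on }\Sigma_1:&&\alpha_1=\arg z_1,&& z_2-u_1^\pm(0,\alpha_1)=2^{k_2}e^{-\e\mu_2\tau+i\alpha_2},\\
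&\text{on }\Sigma_2:&&\alpha_2=\arg z_2,&& z_1-u_2^\pm(0,\alpha_2)=2^{k_1}e^{-\e\mu_1\tau+i\alpha_1}.
\end{aligned}
\end{equation}
The sign $-$ gives the \emph{incoming} chart and the sign $+$ the \emph{outgoing} chart. The involution $R$ exchanges the two charts by $(\tau,\alpha)\mapsto(\tau,-\alpha)$.

The following proposition describes the passage near a permanent rotation. It does not require the body to be split.

\begin{prop}\label{p:pass}
Fix $c_0>0$. A point of $\Sigma_1$ or $\Sigma_2$ with outgoing coordinates $(\tau,\alpha)$, $\tau\ge c_0\e^{-2}$, returns to the equator after the time $\tau+O(\e)$. It arrives in the other section, at the point with incoming coordinates
\begin{equation}\label{pass}
(\tau,\ \alpha+\hat\nu\tau)+O(\e).
\end{equation}
The errors are $O(\e)$ in the $C^1$ norm, uniformly in $(\tau,\alpha)$. On the way, the orbit comes within $e^{-c/\e}$ of $P_+$ if it starts on $\Sigma_2$, and of $P_-$ if it starts on $\Sigma_1$.
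\end{prop}

\begin{proof}
We first consider an orbit starting on $\Sigma_2$. Straighten the separatrices by
\[
w_1=\zeta_1-V(\zeta_2),\qquad w_2=\zeta_2-U(\zeta_1).
\]
By Lemma \ref{l:man} and Cauchy's inequalities, this change is $O(\e^2)$ with its derivatives on a neighborhood of $|\zeta|\le1$. Subtract the invariance equation of $U$ from the equation for $w_2$, and that of $V$ from the equation for $w_1$. The terms of order $1/\e$ leave exactly $i\nu_jw_j/\e$, and we obtain
\[
w_j'=i\nu_jw_j/\e+(Y_j+\e Z_j)(w)+\e^2E_j(w)w_j .
\]
Here $E_j$ are real $2\times2$ matrices, bounded in $C^2$.

The linear part of the $j$-th equation is a multiplication by a complex number with imaginary part of order $1/\e$, plus a term $O(\e^2)\bar w_j$. A substitution $w_j\mapsto w_j+O(\e^3)\bar w_j$ removes this term. So we may assume that the linear parts are $(\mu_1+i\hat\nu_1/\e)w_1$ and $(-\mu_2+i\hat\nu_2/\e)w_2$, and that the remainder is $\e^2E_j(w)w_j$ with $E_j(0)=0$.

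In the region $\mathcal U=\{n\ge0,\ 0<|w_1||w_2|\le\e^2\}$ use the coordinates $\varphi_j=\arg w_j$ and
\[
\lambda_1=\log|w_1|-k_1\log(1+|w_2|^2),\qquad \lambda_2=\log|w_2|-k_2\log(1+|w_1|^2).
\]
The numbers $k_j$ are chosen so that the nonlinear terms of \eqref{stereo} cancel in $\lambda_j'$, up to $O(|w_1|^2|w_2|^2)$. The field $Z$ affects only the angles. Therefore
\begin{equation}\label{logeq}
\lambda_1'=\mu_1+O(\e^2|w|),\qquad \lambda_2'=-\mu_2+O(\e^2|w|),\qquad \varphi'=\hat\nu/\e+O(\e|w|).
\end{equation}
The first derivatives of the errors with respect to $(\lambda,\varphi)$ obey the same bounds.

Along an orbit in $\mathcal U$, $\lambda_1$ increases and $\lambda_2$ decreases at rates bounded from below, and both are bounded from above. Hence
\begin{equation}\label{integrable}
\int|w|\,d\sigma\le C,
\end{equation}
whatever the length of the orbit. In particular $\mu_2\lambda_1+\mu_1\lambda_2$ changes only by $O(\e^2)$. Its initial value is at most $-c/\e$, so $|w_1||w_2|$ stays exponentially small. Thus the orbit stays close to $S_1\cup S_2$, and leaves $\mathcal U$ through the equator. Near the equator, $n$ increases along $S_2$ and decreases along $S_1$, so the exit point lies on $\Sigma_1$.

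By \eqref{integrable} and Gronwall's inequality, the differential of the flow in the coordinates $(\lambda,\varphi)$ is bounded. Integrating \eqref{logeq} over the physical time $t$, we get
\begin{gather*}
\lambda_1(t)=\lambda_1(0)+\e\mu_1t+O(\e^2),\qquad \lambda_2(t)=\lambda_2(0)-\e\mu_2t+O(\e^2),\\
\varphi(t)=\varphi(0)+\hat\nu t+O(\e).
\end{gather*}
The errors have the same order in $C^1$, as functions of $t$ and of the initial point.

On $\Sigma_2$ the function $w_1$ vanishes where $z_1=u_2^+$. Hence
\[
w_1=(\Id+O(\e^2))(z_1-u_2^+),\qquad w_2=e^{i\alpha_2}+O(\e^2),
\]
and similar formulas hold on $\Sigma_1$. Let $(\tilde\tau,\tilde\alpha)$ be the incoming coordinates of the exit point. Up to errors $O(\e^2)$ in $C^1$, the boundary values are
\[
(\lambda_1,\lambda_2,\varphi)(0)=(-\e\mu_1\tau,\,0,\,\alpha),\qquad
(\lambda_1,\lambda_2,\varphi)(t)=(0,\,-\e\mu_2\tilde\tau,\,\tilde\alpha).
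\]
Substitution gives
\[
t=\tau+O(\e),\qquad \tilde\tau=t+O(\e),\qquad \tilde\alpha=\alpha+\hat\nu t+O(\e).
\]
The errors here are $O(\e)$ in $C^1$ as functions of $(\tau,\alpha,t,\tilde\tau,\tilde\alpha)$, so \eqref{pass} follows by implicit differentiation. Halfway through the passage, both $|w_j|$ are at most $e^{-c/\e}$.

Call this map $\Pi$. The same argument in backward time shows that $\Pi^{-1}$ is defined for $\tau\ge c_0\e^{-2}$ and equals $(\tau,\alpha-\hat\nu\tau)+O(\e)$. The passage starting on $\Sigma_1$ is $R\,\Pi^{-1}R$, which again has the form \eqref{pass}.
\end{proof}

These orbits cross the equator with $|\dot n|\ge c\e$, and $n$ is bounded away from zero outside the crossings. By \eqref{spin}, they reverse their spin within a bounded time of each crossing.

\medskip

We now take the splitting into account. Fix
\[
\beta=\frac{\nu_2^2}{60\,\nu_1^2},\qquad Q=\e^{-\beta},
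\]
and let $\e$ avoid the exceptional sets of Lemma \ref{l:lower} for those $f_j$ which are not identically zero. By Lemma \ref{l:bern},
\begin{equation}\label{bern}
|\partial_\theta^kf_j|\le C\delta_jQ^k,\qquad k=0,1,2 .
\end{equation}
The strength of the splitting at the level $\tau=T$ is measured by
\[
\kappa_1=\frac{\delta_1e^{\e\mu_2T}}{2^{k_2}\e\mu_2},\qquad \kappa_2=\frac{\delta_2e^{\e\mu_1T}}{2^{k_1}\e\mu_1},\qquad \kappa=\max(\kappa_1,\kappa_2).
\]

\begin{lem}\label{l:level}
One can choose $T\ge c\e^{-2}$ so that $\e^{-1/8}\le\kappa\le\e^{-1/4}$ and each $\kappa_j$ is either \emph{strong}, $\kappa_j\ge Q^5$, or \emph{weak}, $\kappa_j\le Q^{-2}$.
\end{lem}

\begin{proof}
Let $T_a$ and $T_b$ be the values of $T$ at which $\kappa=\e^{-1/8}$ and $\kappa=\e^{-1/4}$. Both are at least $c\e^{-2}$ by Lemma \ref{l:bern}, and at both the larger $\kappa_j$ is strong. If the smaller one is weak at $T_a$, take $T=T_a$.

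Otherwise take $T=T_b$. Since $\mu_1>\mu_2$, we have $e^{\e\mu_1(T_b-T_a)}\ge\e^{-1/8}$. So between $T_a$ and $T_b$ each $\kappa_j$ is multiplied by at least $\e^{-\mu_2/(8\mu_1)}$. This exceeds $Q^7$, because $\mu_2/\mu_1$ is close to $\nu_2^2/\nu_1^2$. Hence both $\kappa_j$ are strong.
\end{proof}

Fix this $T$ and put
\[
G_1(\alpha)=-\frac{\kappa_1}{\delta_1}\re\big(f_1(\alpha_1)e^{-i\alpha_2}\big),\qquad
G_2(\alpha)=-\frac{\kappa_2}{\delta_2}\re\big(f_2(\alpha_2)e^{-i\alpha_1}\big),
\]
with $G_j=0$ if $\delta_j=0$. By \eqref{bern}, the derivatives of $G_j$ of order $k\le2$ are at most $C\kappa_jQ^k$. Let $\Psi_j$ be the map along the flow from the incoming chart on $\Sigma_j$ to the incoming chart on the other section.

\begin{prop}\label{p:map}
In the strip $|\tau-T|\le\e^{-1/4}$,
\begin{equation}\label{map}
\Psi_j(\tau,\alpha)=\big(\tau+G_j(\alpha),\ \alpha+\hat\nu(\tau+G_j(\alpha))\big)+O(\e^{1/3})
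\end{equation}
in the $C^1$ norm. The time of flight equals the new value of $\tau$ up to $O(\e)$.
\end{prop}

\begin{proof}
Take $j=1$. By \eqref{charts}, the outgoing coordinates $(\tau^+,\alpha^+)$ of the point with incoming coordinates $(\tau,\alpha)$ satisfy $\alpha_1^+=\alpha_1$ and
\[
-\e\mu_2(\tau^+-\tau)+i(\alpha_2^+-\alpha_2)=\log(1+F),\qquad F=2^{-k_2}f_1(\alpha_1)e^{\e\mu_2\tau-i\alpha_2}.
\]
In the strip, $F=O(\e^{3/4})$ and $\nabla F=O(\e^{3/4}Q)$. Also $e^{\e\mu_2(\tau-T)}=1+O(\e^{3/4})$. Hence, in the $C^1$ norm,
\[
\tau^+=\tau+G_1(\alpha)+O(\e^{1/2}Q),\qquad \alpha^+=\alpha+O(\e^{3/4}Q).
\]
This change of chart has derivative $O(\e^{-1/4}Q)$. Composing it with \eqref{pass} gives \eqref{map}, since $\e^{1/2}Q=o(\e^{1/3})$.
\end{proof}

The map \eqref{map} resembles the standard map with a large parameter, but it has one more angle, in which we have no hyperbolicity. We deal with this by following curves almost parallel to $\hat\nu$.

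Let $\Lambda$ be a large constant, to be fixed in the next proof. A $C^1$ curve $(\tau(\rho),\alpha(\rho))$, $0\le\rho\le\Lambda$, is \emph{admissible} if
\[
|d\tau/d\rho|\le2,\qquad |d\alpha/d\rho-\hat\nu|\le Q^{-3}.
\]
It is \emph{steep} if in addition $d\tau/d\rho\ge1/2$.

\begin{lem}\label{l:curves}
Consider an admissible curve in the strip of Proposition \ref{p:map}.

\smallskip
\noindent a) Let $\kappa_j$ be strong and $|G_*|\le\kappa_j/8$. Then some arc of the curve is mapped by $\Psi_j$ onto a steep curve on which $\tau$ differs from $\tau(0)+G_*$ by at most $2\kappa_j/Q$.

\smallskip
\noindent b) Let $\kappa_j$ be weak and the curve be steep. Then some arc is mapped by $\Psi_j$ onto an admissible curve on which $\tau$ differs from $\tau(0)$ by at most $3\Lambda$.
\end{lem}

\begin{proof}
In this proof a dot denotes $d/d\rho$. Put $G(\rho)=G_j(\alpha(\rho))$ and $\tilde\rho=\rho+\tau(\rho)+G(\rho)$. Where $\tilde\rho$ is monotone, we use it as the parameter of the image $(\tilde\tau,\tilde\alpha)$. By \eqref{map},
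\begin{equation}\label{cone}
\frac{d\tilde\tau}{d\tilde\rho}=\frac{\dot\tau+\dot G+O(\e^{1/3})}{1+\dot\tau+\dot G},\qquad
\frac{d\tilde\alpha}{d\tilde\rho}-\hat\nu=\frac{\dot\alpha-\hat\nu+O(\e^{1/3})}{1+\dot\tau+\dot G}.
\end{equation}
Note that $\e^{1/3}=o(Q^{-3})$.

In case b) we have $G,\dot G=O(1/Q)$, so the denominator is at least $1.4$. The whole image satisfies the two inequalities for admissibility, and its parameter interval is longer than $\Lambda$. This proves b).

For a), take $j=1$ and let $\theta_*$ be a point where $|f_1|=\delta_1$. Between two successive passages of $\alpha_1$ through $\theta_*$, the angle $\alpha_2$ advances by $2\pi\nu_2/\nu_1+o(1)$. By \eqref{nonres} we have $2\nu_2/\nu_1\notin\Z$, so the rotation by $2\pi\nu_2/\nu_1$ has order at least three, possibly infinite. A fixed number of its iterates therefore comes within $3\pi/8$ of any given angle. Since $\cos(3\pi/8)>1/4$, we can fix $\Lambda$ so that $G$ takes values both above $\kappa_j/4$ and below $-\kappa_j/4$ on $[1,\Lambda-1]$. For $j=2$ the same follows from $2\nu_1/\nu_2\notin\Z$.

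Put $d=\kappa_j/Q$. The function $G$ crosses the whole interval $[G_*-d,G_*+d]$. By the mean value theorem there is $\rho_0\in[1,\Lambda-1]$ with
\[
|G(\rho_0)-G_*|\le d,\qquad |\dot G(\rho_0)|\ge2d/\Lambda .
\]
The bounds for the derivatives of $G_j$ and admissibility give
\[
|\dot G(\rho)-\dot G(\rho_0)|\le C\kappa_jQ^2|\rho-\rho_0|+C\kappa_jQ\cdot Q^{-3}.
\]
For $|\rho-\rho_0|\le cQ^{-3}$, with $c$ small, the right side is at most $d/\Lambda$. On this interval $|\dot G|\ge d/\Lambda\ge Q^4/\Lambda$. So $\tilde\rho$ is monotone there and covers an interval of length at least $cQ/\Lambda$ on each side of $\tilde\rho(\rho_0)$.

Take the arc on which $\tilde\rho-\tilde\rho(\rho_0)$ runs over $[0,\Lambda]$. By \eqref{cone} its image is steep. On the image, $\tilde\tau$ differs from $\tau(0)+G_*$ by at most $d+O(1)\le2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
Let $\Sigma$ be a section with $\kappa_j=\kappa$. Put $\ell=\kappa/10$, $d=\kappa/Q$ and $\tau_k=T+\ell\xi_k$.

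Suppose that we have an admissible curve in $\Sigma$ on which $|\tau-\tau_{k-1}|\le4d$. Apply Lemma \ref{l:curves}\,a) with $G_*=\tau_k-\tau(0)$; this is allowed because $\ell+4d\le\kappa/8$. We obtain a steep curve in the other section, on which $|\tau-\tau_k|\le2d$. On that section apply part a) with $G_*=0$ if the splitting is strong, and part b) if it is weak. We obtain an admissible curve in $\Sigma$ on which $|\tau-\tau_k|\le4d$. All these curves lie in the strip.

Start from any admissible curve at the index $-k_0$ and repeat this construction up to the index $k_0$. It gives an orbit which follows the prescribed values $\tau_k$ for $|k|<k_0$. The strip is compact, so letting $k_0\to\infty$ gives an orbit which follows them for all $k\in\Z$. Its two flights in the $k$-th cycle last $\tau_k+O(d)$, and $d=10\e^\beta\ell$. Together with Proposition \ref{p:pass} and the observation after it, this proves b).

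Now consider all the points of $\Sigma$ whose full orbits satisfy the above inequalities for some sequence $\xi_k\in\{0,1\}$. They form a compact invariant set of the return map. Since $8d<\ell$, the sequence is determined by the point and depends continuously on it. So the return map on this set has the full shift on two symbols as a factor. The return times are bounded, and a) follows.

For fixed $\e$, the construction used only the estimate \eqref{map} on two compact strips. This estimate survives a sufficiently small $C^1$ perturbation of the vector field.
\end{proof}

\section{Splitting for almost all inertia tensors}\label{s:ae}

It remains to show that the separatrices split. We do so at the resonance $\nu_1=3\nu_2$, where the splitting is of order $\e$, and then use analytic continuation in $\Theta$.

\begin{prop}\label{p:mel}
If $\nu_1=3\nu_2$ and $c_3\ne0$, then the body is split.
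\end{prop}

\begin{proof}
Follow the orbit of $W^s(P_+)$ through the point of $\Sigma_2$ with $\arg z_2=\theta$ forward in time. Follow the corresponding orbit of $W^u(P_-)$ backward in time. On both, $z_1=O(\e)$ by Lemma \ref{l:man}. Hence \eqref{slow} gives
\[
z_1'=(i\nu_1/\e+a_1n)z_1+i\e c_3z_2^3+O(\e^2).
\]
As $\e\to0$, uniformly on bounded intervals of $\sigma$,
\[
n\to\tanh(a_2\sigma),\qquad z_2e^{-i\nu_2\sigma/\e}\to e^{i\theta}\sech(a_2\sigma).
\]
Moreover $n\ge c$ for $\sigma\ge1$ and $n\le-c$ for $\sigma\le-1$. Since $z_1$ is bounded, variation of constants gives
\[
u_2^\pm(0,\theta)=-\int_0^{\pm\infty}\exp\Big(-\frac{i\nu_1\sigma}{\e}-a_1\int_0^\sigma n\Big)\big(i\e c_3z_2^3+O(\e^2)\big)\,d\sigma .
\]
The rapid phases cancel because $\nu_1=3\nu_2$, and $a_1/a_2=9$. By dominated convergence,
\[
f_2(\theta,\e)=i\e c_3e^{3i\theta}\int_{-\infty}^\infty\sech^{12}(a_2\sigma)\,d\sigma+o(\e).
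\]
This is nonzero for small $\e$.
\end{proof}

The next lemma is proved in the Appendix. Its second part will let us cross the resonance $\nu_1=2\nu_2$.

\begin{lem}\label{l:coef}
Fix the shape, $m$, $g$ and the sign of $A_{12}$.

\smallskip
\noindent a) There is an inertia tensor with $\eta=0$, $\nu_1=3\nu_2$ and $c_3\ne0$.

\smallskip
\noindent b) There is an inertia tensor with $\nu_1=2\nu_2$ and $c_2=0$. If the shape is invariant under the half-turn, it can be taken with $\eta=0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mathcal I$ be the set of tensors with a given sign of $A_{12}$. For the last statement of the theorem we also impose $\eta=0$. Write
\[
A=K^{1/2}O\diag(\nu_1^{-2},\nu_2^{-2})\,O^TK^{1/2},
\]
where $O$ is a rotation. The sign of $A_{12}$ confines its angle to an interval of length $\pi/2$. For given $O$ and $\nu_1/\nu_2$, the condition $\hat\Theta>0$ holds exactly when $\nu_2$ is below a certain positive bound. The parameters $I$ and $\eta$ are independent of $A$. Therefore the sets
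\[
\mathcal I_<=\mathcal I\cap\{\nu_1<2\nu_2\},\qquad \mathcal I_>=\mathcal I\cap\{\nu_1>2\nu_2\}
\]
are connected, and the tensors violating \eqref{nonres} have measure zero.

Near any point of $\mathcal I_<\cup\mathcal I_>$, perform only the quadratic change of Lemma \ref{l:nf}. It is analytic in $\Theta$, and Lemma \ref{l:man} holds with a common $\e_0$. The invariant manifolds of a hyperbolic equilibrium depend analytically on parameters, so $f_j(\theta,\e;\Theta)$ is real analytic for $0<\e<\e_0$. Thus the set of non-split tensors is locally the common zero set of the analytic functions $\Theta\mapsto f_j(\theta,\e;\Theta)$. In each of $\mathcal I_<$ and $\mathcal I_>$, it is either everything or a relatively closed set of measure zero. For $\mathcal I_>$ the second alternative holds, by Proposition \ref{p:mel} and Lemma \ref{l:coef}\,a).

Suppose that no tensor of $\mathcal I_<$ is split. Let $\Theta_*$ be the tensor of Lemma \ref{l:coef}\,b). For $\Theta$ near $\Theta_*$, remove the quadratic terms which are nonresonant at $\Theta_*$. By Remark \ref{r:12}, the field on the sphere becomes
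\[
\e^{-1}\Omega+Y+O(|\Theta-\Theta_*|+\e),
\]
with $Y$ of the form \eqref{Y}. The proof of Lemma \ref{l:man} uses only the smallness of the last term. So the functions $f_j$ are defined and analytic for small $\e>0$ and all $\Theta$ in a full neighborhood of $\Theta_*$. They vanish on the part of this neighborhood lying in $\mathcal I_<$, hence on all of it. This gives an open set of non-split tensors in $\mathcal I_>$, a contradiction.

Let $\mathcal E$ consist of the tensors with $A_{12}=0$, those violating \eqref{nonres}, and the remaining non-split tensors. This set is closed and has measure zero. Theorem \ref{t:split} applies to every tensor outside it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
Let $\mathcal O_k$ be the interior of the set of pairs $(s,\Theta)$ which have positive entropy on some level $H<mg\min s+1/k$. Any smooth shape can be approximated by an analytic one which attains its minimum at a nondegenerate critical point with distinct principal curvatures. In suitable axes, this shape satisfies \eqref{shape}. Next approximate $\Theta$ by a tensor outside $\mathcal E$. By the persistence statement of Theorem \ref{t:split}, the resulting pair belongs to every $\mathcal O_k$. So all the $\mathcal O_k$ are open and dense.
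\end{proof}

\section{Conclusion}

The periodic reversals of the averaged equations do not describe all the small motions of a rattleback. For almost every inertia tensor, there are motions of arbitrarily small energy which travel forever between the two rotations and stay near them for irregular times. They lie in an exponentially thin layer around the separatrices, and the splitting that causes them is invisible at every finite order of averaging.

Several questions remain open. We expect that the exceptional set $\mathcal N$ of energies can be removed, and that every ellipsoidal rattleback is split. Our argument proves neither, and it does not decide whether a given tensor belongs to $\mathcal E$. We also make no claim about the measure of the chaotic set, or about the strange attractors observed at higher energies in \cite{BM,GGK,GG}.

\section{Appendix}

We prove Lemma \ref{l:coef}. The substitution $(\Theta,m,g)\mapsto(\lambda\Theta,\lambda m,g/\lambda)$, $\lambda>0$, changes \eqref{eqs} only by a rescaling of time. So it is enough to find the required tensors for some small $m>0$, with $mg$ fixed. Choose $A$ with the given sign of $A_{12}$ and the required frequency ratio. Let $m\to0$, keeping $A$, $\eta$, $I$ and $mg$ fixed. The linear part of the system does not change, and $c_2,c_3$ depend continuously on $m\ge0$.

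At $m=0$, \eqref{eqs} describes a rigid body with a fixed point in the potential $mg\,s(\gamma)$. The spin is conserved, and $c_2,c_3$ are the resonant coefficients of the system restricted to $N=0$. This is a Lagrangian system on the sphere. From the identity $[\Theta\gamma,\Theta\omega]=\det\Theta\cdot\Theta^{-1}[\gamma,\omega]$, its kinetic energy is
\begin{equation}\label{kin}
\frac{\det\Theta\,\la\Theta^{-1}\dot\gamma,\dot\gamma\ra}{2\la\Theta\gamma,\gamma\ra}
=\frac12\,\frac{\la A(\dot x-\dot\gamma_3\eta),\dot x-\dot\gamma_3\eta\ra+\dot\gamma_3^2\det A/I}{(\gamma_3+\la\eta,x\ra)^2+\la\hat\Theta x,x\ra/I},
\end{equation}
where $\gamma_3=\sqrt{1-|x|^2}$ and $\hat\Theta=(\tr A)\Id-A$.

The lowest resonant coefficient does not depend on the coordinates, once their linear part is fixed. For $\nu_1=k\nu_2$, the number $c_k$ is therefore a fixed nonzero multiple of the coefficient of $z_2^k\bar z_1$ in the Birkhoff normal form. A term of degree $k+1$ in the Lagrangian contributes to this coefficient as follows, up to a fixed nonzero factor. Write $x=q_1v_1+q_2v_2$, take the part of degree one in $q_1$, and substitute
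\[
q_1=e^{-ik\nu_2t},\qquad q_2=e^{i\nu_2t}.
\]
Below, $g_{ij}=\la v_i,v_j\ra$.

\smallskip
a) Let $k=3$ and $\eta=0$. The quadratic and cubic parts of the Lagrangian do not involve $I$. The part of the quartic term which does is
\[
\frac1{2I}\Big(\det A\,\la x,\dot x\ra^2-\la A\dot x,\dot x\ra\big(\tr A\,|x|^2-\la Ax,x\ra\big)\Big).
\]
Since $\la A\dot x,\dot x\ra=\dot q_1^2+\dot q_2^2$ and $\la Ax,x\ra=q_1^2+q_2^2$, its part of degree one in $q_1$ is
\[
\frac{g_{12}}{I}\Big(g_{22}\det A\;q_2\dot q_2\,\frac{d(q_1q_2)}{dt}-\tr A\;\dot q_2^2\,q_1q_2\Big).
\]
The substitution gives $\nu_2^2\,g_{12}(2g_{22}\det A+\tr A)/I$. This is nonzero because $g_{12}\ne0$. So at $m=0$ the coefficient $c_3$ is a nonconstant affine function of $1/I$. Choose $I$ with $c_3\neq0$. Then $c_3\ne0$ for small $m>0$ as well.

\smallskip
b) Let $k=2$. If the shape is invariant under the half-turn and $\eta=0$, the system is invariant under $z\mapsto-z$, so $c_2=0$. In general, the cubic part of \eqref{kin} is
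\[
\la x,\dot x\ra\la A\dot x,\eta\ra-\la A\dot x,\dot x\ra\la\eta,x\ra .
\]
For $\eta=\lambda v_1$, its part of degree one in $q_1$ is $\lambda(g_{22}\,q_2\dot q_2\dot q_1-g_{11}\,\dot q_2^2q_1)$. The substitution gives $\lambda\nu_2^2(2g_{22}+g_{11})$. The potential does not depend on $\eta$. So at $m=0$ the real coefficient $c_2$ is a nonconstant affine function of $\lambda$, and it changes sign. It still changes sign for small $m>0$, and hence vanishes at some $\lambda$. \qed

\end{document}
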